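\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathsf b}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Cutoff Boltzmann equation near Maxwellian: a short proof]
{A short proof of global existence and decay for the cutoff Boltzmann equation with polynomial perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cao's theorem on the cutoff Boltzmann equation near Maxwellian on the torus: global existence, uniqueness and decay in Sobolev spaces with polynomial or stretched exponential weights, for all $\gamma\in(-3,1]$. The two kinds of weights are treated together. One linear estimate, integrated over all times, produces the solution by the contraction principle and also gives every decay rate, including the endpoint polynomial rate. The only estimates quoted from kinetic theory are the classical ones for the linearized collision operator with Gaussian weight.
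\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $t>0$, $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$, consider the Boltzmann equation
\[
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B\,(G_*'F'-G_*F)\,d\sigma\,dv_*=:Q^+(G,F)-Q^-(G,F).
\]
Stars and primes indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Let $\theta\in[0,\pi]$ be the angle between $v-v_*$ and $\sigma$. The hypotheses on the kernel are those of \cite{Cao}.
\begin{itemize}
\item[\textbf{(A1)}] $B=|v-v_*|^\gamma b_0(\cos\theta)$ with $-3<\gamma\le1$ and $b_0\ge0$.
\item[\textbf{(A2)}] $b_0(\cos\theta)+b_0(-\cos\theta)$ lies between two positive constants.
\end{itemize}
Since $Q(F,F)$ depends only on the even part of $b_0$, we may and do assume that
\[
B=\Psi(v-v_*)\,\bb(\cos\theta),\qquad \Psi(y)=\mathrm{const}\cdot|y|^\gamma,\qquad \bb\text{ is even},\qquad\int_{\mathbb S^2}\bb\,d\sigma=1 .
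\]

\subsection{Basic facts and the perturbation equation}
With this normalization $Q^-(g,f)=f\,(\Psi*g)$ and $Q^+(g,f)=Q^+(f,g)$. Exchanging pre- and post-collisional velocities gives
\begin{equation}\label{weak}
\int Q^+(g,f)\,\varphi\,dv=\iiint B\,g_*f\,\varphi' ,
\end{equation}
where triple integrals are always taken with respect to $d\sigma\,dv_*\,dv$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Writing $F=\mu+f$ leads to
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=Lf+Q(f,f),\qquad f(0)=f_0,
\end{equation}
where
\[
Lf=Q(\mu,f)+Q(f,\mu)=Kf-\nu f,\qquad Kf=2Q^+(\mu,f)-Q^-(f,\mu),\qquad \nu=\Psi*\mu\sim\jb v^\gamma,
\]
and $\jb v=(1+|v|^2)^{1/2}$. With $\varphi$ running over the collision invariants $1,v_1,v_2,v_3,(|v|^2-3)/\sqrt6$, put
\[
\Pi f=\sum_\varphi\Big(\int f\varphi\,dv\Big)\varphi\mu,\qquad Pf=\int_{\T^3}\Pi f\,dx .
\]
The conservation laws say that $\Pi Lf=\Pi Q(f,f)=0$.

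\subsection{Review of previous results}
Global solutions with Gaussian decay in $v$ were constructed by Ukai \cite{U} for hard potentials, and by Caflisch \cite{Caf1} and Guo \cite{G} for soft potentials; see \cite{SG} for their decay. Gualdani, Mischler and Mouhot \cite{GMM} reached polynomial weights for hard spheres by factorizing the linearized semigroup. Results without cutoff are in \cite{AMSY,CHJ}.

Cao \cite[Theorem 1.2]{Cao} treated all cutoff potentials. That proof uses expansions of $\jb{v'}^k$ and the Carleman representation to estimate $Q$. It imports the decay of the Gaussian semigroup, transfers it to the larger spaces, and uses it to build an equivalent norm. The resulting energy estimate is then combined with a local existence theorem.

The closest later works split the solution into a slowly decaying part and a Gaussian part, following Caflisch \cite{Caf2}. Duan, Li and Liu \cite{DLL} do so in the whole space, in $L^\infty$ with a weight of large degree, using pointwise inequalities of \cite{Cao} and an $L^2$--$L^\infty$ argument. Carrapatoso and Gervais \cite{CG} solve a coupled nonlinear system for non-cutoff kernels. Neither result contains Cao's theorem, and we know of no earlier proof of it other than the original one.

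\subsection{Notations}\

\noindent$\bullet$ For a positive function $m(v)$ set
\[
m_\pm=\nu^{\pm1/2}m,\qquad |f|_m=\|mf\|_{L^2_v},\qquad\|f\|_m=\|mf\|_{L^2_{x,v}},\qquad\|f\|_{L^2_t(m)}^2=\int_0^\infty\|f(t)\|_m^2\,dt .
\]
The corresponding spaces are $L^2_v(m)$, $L^2(m)$ and $L^2_t(m)$. Implicit constants may depend on the kernel and the weights.

\noindent$\bullet$ Let $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$ and
\[
\|f\|_{X(m)}^2=\sum_{|\alpha|+|\beta|\le N}\|\partial^\alpha_\beta f\|^2_{mw_{\alpha\beta}} .
\]
If $\gamma>-\frac32$, then $N=2$, only $\beta=0$ occurs in the sum, and $w_{\alpha\beta}=1$. Otherwise $N=3$ for $\gamma\in(-\frac52,-\frac32]$, $N=4$ for $\gamma\in(-3,-\frac52]$, and
\[
w_{\alpha\beta}=\jb v^{|\gamma|(28-6|\alpha|-7|\beta|)}\ge1 .
\]
Put $X_k=X(\jb v^k)$ and $X_{k,a,b}=X(\jb v^ke^{a\jb v^b})$. These are the spaces of \cite{Cao}, with equivalent norms. Finally,
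\[
\|f\|_{E(m)}=\|f\|_{L^\infty(0,\infty;X(m))}+\|f\|_{L^2(0,\infty;X(m_+))}.
\]

\noindent$\bullet$ Solutions are understood in the sense of distributions. All right-hand sides below are locally integrable, so this is equivalent to solving the equation along almost every characteristic.

\subsection{Main result}

\begin{thm}\label{main}
Assume \textup{(A1)}, \textup{(A2)}, $\mu+f_0\ge0$ and $Pf_0=0$.
\begin{itemize}
\item Polynomial case. For each $k\ge6$ there are $\epsilon_0,\lambda>0$ with the following property. If $f_0\in X_k$ and $\|f_0\|_{X_6}<\epsilon_0$, then \eqref{BE} has exactly one solution in $L^\infty([0,\infty);X_k)$. It satisfies $\mu+f\ge0$ and, for $t\ge0$,
\begin{align*}
\|f(t)\|_{X_k}&\lesssim e^{-\lambda t}\|f_0\|_{X_k}&&\text{if }\gamma\ge0,\\
\|f(t)\|_{X_{k_1}}&\lesssim(1+t)^{-\frac{k-k_1}{|\gamma|}}\|f_0\|_{X_k}&&\text{if }\gamma<0,\ 6\le k_1<k .
\end{align*}
\item Exponential case. For each $k\in\R$, $a>0$, $b\in(0,2)$ there is $\epsilon_0>0$ with the following property. If $\|f_0\|_{X_{k,a,b}}<\epsilon_0$, then \eqref{BE} has exactly one solution in $L^\infty([0,\infty);X_{k,a,b})$. It satisfies $\mu+f\ge0$ and, for $t\ge0$,
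\begin{align*}
\|f(t)\|_{X_{k,a,b}}&\lesssim e^{-\lambda t}\|f_0\|_{X_{k,a,b}}&&\text{if }\gamma\ge0,\\
\|f(t)\|_{X_{k,a_0,b}}&\lesssim e^{-\lambda t^{b/(b-\gamma)}}\|f_0\|_{X_{k,a,b}}&&\text{if }\gamma<0,\ 0<a_0<a,
\end{align*}
where $\lambda>0$ depends only on the kernel and the weights.
\end{itemize}
\end{thm}

We add three comments.

\noindent$\bullet$ This contains \cite[Theorem 1.2]{Cao}. There the polynomial rate is $t^{-(k-k_*)/|\gamma|}$ for $k_*\in(k_1,k)$, whereas here $k_*=k_1$ is allowed.

\noindent$\bullet$ The pointwise bounds in (A2) enter only through Lemma \ref{classical}.

\noindent$\bullet$ The separate result \cite[Theorem 1.3]{Cao}, on data of large amplitude, is not considered here.

\subsection{Strategy and ideas of the proof}
The core is a bound for the linearized equation with source $S$,
\begin{equation}\label{goal}
\|f\|_{E(m)}\lesssim\|f_0\|_{X(m)}+\|S\|_{L^2(0,\infty;X(m_-))}.
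\end{equation}
It has the same form for hard and soft potentials, and no decay rate is needed to prove it. It rests on two facts.

The first is that $\one_{|v|>R}K$ has norm less than one from $L^2_v(m_+)$ to $L^2_v(m_-)$ when $R$ is large. This follows for all our weights from $\jb{v'}\le\cos\frac\theta2\jb v+\sin\frac\theta2\jb{v_*}$, and the same inequality gives the nonlinear estimate. The remaining part $\one_{|v|\le R}K$ produces a source with Gaussian decay. This splitting of $K$ is the one used in $L^\infty$ in \cite{DLL}, and it goes back to \cite{Caf2,AEP}.

The second concerns the Gaussian part. After a Fourier--Laplace transform, $\partial_t+v\cdot\nabla_x$ is multiplication by a polynomial in $v$, and a nonzero polynomial cannot annihilate a nonzero element of $\ker L$. So the macroscopic part is bounded by taking the $L^2$ norm of the equation on the unit ball. This is a frequency version of Guo's time-integrated coercivity \cite{G}. For other resolvent methods see \cite{U,BFLS}.

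Given \eqref{goal}, the solution is a fixed point on the whole half-line, as in the Gaussian setting of \cite{CC}, so no nonlinear local theory is needed. Applying \eqref{goal} again from time $t$ gives the decay.

\subsection{Organization of the paper}
Section \ref{S2} collects the tools and Section \ref{S3} the estimates in $v$. Section \ref{S4} contains the nonlinear estimate in $X(m)$ and the proof of \eqref{goal}. Theorem \ref{main} is proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

We quote the following classical result; see \cite{Gr} for $\gamma\ge0$, \cite{G} for $\gamma<0$, and also \cite{M}.

\begin{lem}\label{classical}
Let $M=\mu^{-1/2}$. The operator $K$ is bounded and symmetric on $L^2_v(M)$, $L\Pi=0$, and there is $\lambda_0>0$ such that
\[
-(Lu,u)_{L^2_v(M)}\ge\lambda_0|u-\Pi u|_{M_+}^2\qquad\text{whenever }u,\ \nu u\in L^2_v(M).
\]
\end{lem}

Write $\cc=\cos\frac\theta2$ and $\sn=\sin\frac\theta2$, so that $|v'-v_*|=\cc|v-v_*|$ and $|v'-v|=\sn|v-v_*|$. Ptolemy's inequality for the points $(0,1)$, $(v,0)$, $(v',0)$, $(v_*,0)$ of $\R^3\times\R$ reads $\jb{v'}|v-v_*|\le\jb v|v'-v_*|+\jb{v_*}|v'-v|$. Thus
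\begin{equation}\label{ptolemy}
\jb{v'}\le\cc\jb v+\sn\jb{v_*}.
\end{equation}
(This also follows from the usual formula for $\jb{v'}^2$ behind Povzner's inequality.) Since $\bb$ is even,
\begin{equation}\label{kappa}
\kappa:=\int\bb\,\cc^4\,d\sigma=\frac12\int\bb\,(\cc^4+\sn^4)\,d\sigma<\frac12 .
\end{equation}

The next lemma combines Cauchy--Schwarz with the change of variables of \cite{ADVW}, as in \cite{DM} and \cite[Lemma 2.2]{Cao}.

\begin{lem}\label{tri}
Let $\Theta\ge0$ be radial, with $\Theta(y)/|y|$ nonincreasing in $|y|$. For $f,g,h\ge0$,
\[
\iiint\bb\,\cc^6\,\Theta(v-v_*)\,g_*fh'\le\kappa\Big(\int(\Theta*g)f^2\,dv\Big)^{1/2}\Big(\int(\Theta*g)h^2\,dv\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $y=v-v_*$ and $y'=v'-v_*=\frac12(y+|y|\sigma)$. For $A\ge0$ we have
\[
\iint\bb\,\cc^7A(y')\,d\sigma\,dy=\kappa\int A(y)\,dy .
\]
Indeed, neither side changes when $A$ is composed with a rotation, so by averaging we may take $A$ radial. Then $A(y')=A(\cc y)$, and we rescale $y$ at fixed $\theta$.

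By Cauchy--Schwarz and $\cc\,\Theta(y)\le\Theta(y')$, the square of the integral in the lemma is at most
\[
\iiint\bb\,\cc^4\,\Theta(y)\,g_*f^2\cdot\iiint\bb\,\cc^7\,\Theta(y')\,g_*(h')^2=\kappa\int(\Theta*g)f^2\,dv\cdot\kappa\int(\Theta*g)h^2\,dv .\qedhere
\]
\end{proof}

We call a weight \emph{admissible} if
\[
m=\jb v^pn,\qquad p\ge6,\qquad n=e^{\phi(|v|^2)},
\]
where $\phi\in C^\infty([0,\infty))$ is nonnegative, nondecreasing and concave, its derivatives are bounded, and $\phi'(r)\to0$ as $r\to\infty$. To such a weight we attach
\[
\ell=\jb v^6n,\qquad\ell_0=\jb v^{9/2}n ,
\]
and note that $\ell_0\le\ell$ and $\ell_0\lesssim m_+$. The function $\phi$ is subadditive and $\phi(r)=o(r)$. Together with $|v|^2\le|v'|^2+|v_*'|^2$, the assumptions therefore give, for all $j\in\R$,
\begin{equation}\label{weights}
1\le n\le n'n_*',\qquad\jb v^jn\lesssim\mu^{-1/4},\qquad|\partial_\beta(\jb v^jn)|\lesssim\jb v^{j+|\beta|}n .
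\end{equation}
If $m$ is admissible, so is $mw_{\alpha\beta}$, with the same $n$.

The polynomial case of Theorem \ref{main} corresponds to $\phi=0$ and $p=k$, so that $\ell=\jb v^6$. For the exponential case take $p=6$ and
\[
\phi(r)=a(r_0+r)^{b/2}+\tfrac{k-6}2\log(r_0+r).
\]
For large $r_0$ the first term determines the signs of $\phi,\phi',\phi''$. Hence $m$ is admissible, and $\ell=m\sim\jb v^ke^{a\jb v^b}$. In both cases the smallness assumption of the theorem concerns $\|f_0\|_{X(\ell)}$.

Finally, we isolate the singularity of $\Psi$ when it is not square integrable. We have $\Psi\lesssim\Phi+W$, where
\[
\Phi=|y|^\gamma,\quad W=0\quad\text{if }\gamma>-\tfrac32;\qquad\Phi=\jb y^\gamma,\quad W=|y|^\gamma\one_{|y|\le1}\quad\text{if }\gamma\le-\tfrac32 .
\]
Lemma \ref{tri} applies to both $\Psi$ and $\Phi$. Put $\cN(g,f)^2=\iint W(v-v_*)|g_*|^2|f|^2\,dv_*\,dv$.

\begin{lem}\label{kernel}
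\textup{(i)} $\Phi*|g|\lesssim\nu\,\|\jb v^{9/2}g\|_{L^2_v}$.

\textup{(ii)} If $j_1,j_2\ge0$ are integers and $j_1+j_2=3$, then $\|\cN(g,f)\|_{L^2_x}\lesssim\|g\|_{H^{j_1}_{x,v}}\|f\|_{H^{j_2}_{x,v}}$.
\end{lem}

\begin{proof}
(i) By Cauchy--Schwarz it suffices to show $\int\Phi(v-v_*)^2\jb{v_*}^{-9}dv_*\lesssim\jb v^{2\gamma}$. The set $|v-v_*|\le1$ contributes $O(\jb v^{-9})$, because $\Phi\in L^2_{\rm loc}$. Elsewhere $\Phi(v-v_*)\lesssim\jb v^\gamma\jb{v_*}^{|\gamma|}$, and $2|\gamma|-9<-3$.

(ii) By symmetry let $j_1<j_2$. For $(j_1,j_2)=(1,2)$, use $W\in L^1$, H\"older's inequality, and the six-dimensional embeddings $H^1\subset L^3$ and $H^2\subset L^6$. For $(0,3)$, use
\begin{equation}\label{sob}
H^3_{x,v}\subset H_x^{3/2+3/q}H_v^{3/2-3/q}\subset L^\infty_xL^q_v,\qquad2\le q<\infty .
\end{equation}
Since $W\in L^r$ for some $r>1$, this gives $W*|f|^2\lesssim\|f\|_{H^3_{x,v}}^2$ uniformly in $(x,v)$.
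\end{proof}

\section{Nonlinear and linearized estimates for the collision operator}\label{S3}

From now on $m$ is admissible.

\begin{lem}\label{bil}
$|Q^\pm(g,f)|_{m_-}\lesssim|g|_{\ell_0}|f|_{m_+}+|f|_{\ell_0}|g|_{m_+}+\cN(ng,m_-f)$.
\end{lem}

\begin{proof}
By \eqref{weights}, $n|Q^\pm(g,f)|\le Q^\pm(n|g|,n|f|)$. As in \cite[Lemma 3.7]{Cao}, this reduces the proof to $m=\jb v^p$ and $f,g\ge0$. Let $Q_\Phi^\pm$ and $Q_W^\pm$ be the operators with $\Phi$ and $W$ in place of $\Psi$.

The bound for $Q^-_\Phi(g,f)=f\,(\Phi*g)$ follows from Lemma \ref{kernel}(i). For $Q_\Phi^+$, take $h\ge0$ with $\int\nu h^2dv=1$. By \eqref{weak}, \eqref{ptolemy} and $p\ge6$,
\[
\int Q_\Phi^+(g,f)\,mh\,dv\lesssim\iiint\bb\,\Phi(v-v_*)\,(\cc^6m+\sn^6m_*)\,g_*fh' .
\]
Lemmas \ref{tri} and \ref{kernel}(i) bound the first term by $C|g|_{\ell_0}|f|_{m_+}$. Exchanging $v$ and $v_*$ at fixed $\sigma$ preserves $v'$ and $\bb$, and exchanges $\cc$ and $\sn$. So the second term is at most $C|f|_{\ell_0}|g|_{m_+}$.

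Since $W\in L^1$, Cauchy--Schwarz gives $Q_W^\pm(g,f)^2\lesssim Q^\pm_W(g^2,f^2)$. Integrate this against $m_-^2$, using \eqref{weak} and the fact that $\jb{v'}\sim\jb v$ when $|v-v_*|\le1$. The result is $|Q_W^\pm(g,f)|_{m_-}\lesssim\cN(g,m_-f)$.
\end{proof}

\begin{cor}\label{lin}
If $|g|\le\mu^{1/2}$, then $|Q^\pm(g,f)|_{m_-}+|Q^\pm(f,g)|_{m_-}\lesssim|f|_{m_+}$. In particular, $K$ and $L$ are bounded from $L^2_v(m_+)$ to $L^2_v(m_-)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{bil}, with $\ell_0\lesssim m_+$ and \eqref{weights}. In $\cN$ we have $\jb v\sim\jb{v_*}$, so any power of $\jb v$ can be moved onto $g$.
\end{proof}

\begin{lem}\label{tail}
There are $R>0$ and $\vartheta<1$ such that $|\one_{|v|>R}Kf|_{m_-}\le\vartheta|f|_{m_+}$.
\end{lem}

\begin{proof}
Let $\rho>0$ and $R>\jb\rho$. Since $\mu\one_{|v|>\rho}\le e^{-\rho^2/4}\mu^{1/2}$, Corollary \ref{lin} gives
\[
|\one_{|v|>R}Kf|_{m_-}\le2\,|\one_{|v|>R}Q^+(\mu\one_{|v|\le\rho},f)|_{m_-}+Ce^{-\rho^2/4}|f|_{m_+},
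\]
with $C$ independent of $\rho$ and $R$. Suppose that $|v_*|\le\rho$ and $|v'|>R$. Then \eqref{ptolemy} gives $(1-\jb\rho/R)\jb{v'}\le\cc\jb v$. Moreover $R^2<|v'|^2\le|v|^2+\rho^2$, so by concavity $\phi(|v'|^2)\le\phi(|v|^2)+\rho^2\phi'(R^2-\rho^2)$. Therefore
\[
m(v')\le J\,\cc^6m(v),\qquad J:=(1-\jb\rho/R)^{-p}\,e^{\rho^2\phi'(R^2-\rho^2)} .
\]
For $h\ge0$ with $\int\nu h^2dv=1$, we now use \eqref{weak}, Lemma \ref{tri} and $\Psi*\mu=\nu$ to get
\[
\int_{|v|>R}Q^+(\mu\one_{|v|\le\rho},|f|)\,mh\,dv\le J\iiint B\,\cc^6\mu_*\,m|f|\,h'\le J\kappa|f|_{m_+}.
\]
So we may take $\vartheta=2\kappa J+Ce^{-\rho^2/4}$. By \eqref{kappa} we can fix $\rho$ with $2\kappa+Ce^{-\rho^2/4}<1$, and $J\to1$ as $R\to\infty$.
\end{proof}

\section{Estimates for the inhomogeneous equation}\label{S4}

The operator $Q$ commutes with translations, so Leibniz' rule holds for $\partial^\alpha_\beta Q(g,f)$. The estimates below extend it from $C_c^\infty$ to our spaces by density.

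\begin{lem}\label{nonlin}
$\|Q(g,f)\|_{X(m_-)}\lesssim\|g\|_{X(\ell)}\|f\|_{X(m_+)}+\|f\|_{X(\ell)}\|g\|_{X(m_+)}$.
\end{lem}

\begin{proof}
Consider a term $Q(g_1,f_2)$ of $\partial^\alpha_\beta Q(g,f)$, where $g_1=\partial^{\alpha_1}_{\beta_1}g$ and $f_2=\partial^{\alpha_2}_{\beta_2}f$ are derivatives of orders $d_1$ and $d_2$, with $d_1+d_2\le N$. Apply Lemma \ref{bil} with the weight $\omega=mw_{\alpha\beta}$. We must bound its three terms in $L^2_x$.

For the first let $j=\min\{d_1,2\}$. The embeddings $H^2_x\subset L_x^\infty$ and $H^1_x\subset L_x^4$ give
\[
\big\||g_1|_{\ell_0}|f_2|_{\omega_+}\big\|_{L^2_x}\lesssim\|\ell_0g_1\|_{H_x^{2-j}L^2_v}\|\omega_+f_2\|_{H^j_xL^2_v}\lesssim\|g\|_{X(\ell)}\|f\|_{X(m_+)} .
\]
The last step holds because $d_1+2-j\le N$, $d_2+j\le N$, and $w_{\alpha\beta}\le w_{\alpha_2+\alpha',\beta_2}$ for $|\alpha'|\le d_1$. The second term is symmetric.

The third occurs only if $\gamma\le-\frac32$, and then $N\ge3$. Choose nonnegative integers $j_1\le N-d_1$ and $j_2\le N-d_2$ with $j_1+j_2=3$, and put $w_i=w_{\alpha_i\beta_i}\jb v^{-(7|\gamma|+1)j_i}$ for $i=1,2$. Then
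\[
w_1w_2=w_{\alpha\beta}\jb v^{7|\gamma|-3}\ge w_{\alpha\beta}\jb v^{|\gamma|}.
\]
Powers of $\jb v$ move freely between the two arguments of $\cN$, so Lemma \ref{kernel}(ii) yields
\[
\|\cN(ng_1,\omega_-f_2)\|_{L^2_x}\lesssim\|nw_1g_1\|_{H^{j_1}_{x,v}}\|\jb v^{\gamma/2}mw_2f_2\|_{H^{j_2}_{x,v}}\lesssim\|g\|_{X(\ell)}\|f\|_{X(m_+)} .
\]
In the last step, a derivative falling on a weight costs at most $\jb v$ by \eqref{weights}, and one falling on $g_1$ or $f_2$ costs at most $\jb v^{7|\gamma|}$. Both are paid for in the definition of $w_i$.
\end{proof}

We turn to the linear problem
\begin{equation}\label{LP}
\partial_tf+v\cdot\nabla_xf=Lf+S,\qquad f(0)=f_0,
\end{equation}
and begin with the Gaussian weight $M=\mu^{-1/2}$.

\begin{lem}\label{gauss}
If $S\in L^2_t(M)\cap L^2_t(M_-)$ and $f_0=0$, then \eqref{LP} has a solution $g\in C([0,\infty);L^2(M))$, and
\[
\|g\|_{L^2_t(M_+)}\lesssim\|S\|_{L^2_t(M_-)}+\|Pg\|_{L^2_t(M_+)} .
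\]
\end{lem}

\begin{proof}
By Lemma \ref{classical}, $-v\cdot\nabla_x+L$ is dissipative on $L^2(M)$ and is a bounded perturbation of the generator $-v\cdot\nabla_x-\nu$. It therefore generates a contraction semigroup, and Duhamel's formula gives a solution with $\|g(t)\|_M=O(t^{1/2})$. For $\operatorname{Re}z>0$ and $\xi\in2\pi\mathbb Z^3$, the transform $u=\hat g(z,\xi)=\int_0^\infty\int_{\T^3}e^{-zt-i\xi\cdot x}g\,dx\,dt$ satisfies
\begin{equation}\label{res}
(z+i\xi\cdot v)u=Lu^\perp+\hat S,\qquad u^\perp:=u-\Pi u .
\end{equation}
Here $\nu u\in L^2_v(M)$, because $\nu|u|\le|(z+i\xi\cdot v+\nu)u|=|Ku+\hat S|$. Taking the real part of the scalar product with $u$, we get
\begin{equation}\label{micro}
\lambda_0|u^\perp|^2_{M_+}\le|\hat S|_{M_-}|u|_{M_+}.
\end{equation}

Let $\xi\ne0$, so that $|z|+|\xi|\ge1$, and put $q(v)=(z+i\xi\cdot v)/(|z|+|\xi|)$. On the unit ball $D\subset\R^3$ we have $|q|\le1$, and $\|Lu^\perp\|_{L^2(D)}\lesssim|u^\perp|_{M_+}$ by Corollary \ref{lin}. Dividing \eqref{res} by $|z|+|\xi|$ thus gives
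\[
\|q\,\Pi u\|_{L^2(D)}\lesssim|u^\perp|_{M_+}+|\hat S|_{M_-}.
\]
Now $q$ lies in a compact set of nonzero affine functions, and $\Pi u/\mu$ lies in a finite-dimensional space of polynomials. A product of two nonzero polynomials does not vanish identically on $D$. By compactness, $|\Pi u|_{M_+}\lesssim\|q\,\Pi u\|_{L^2(D)}$ uniformly in $(z,\xi)$. Together with \eqref{micro}, this proves $|u|_{M_+}\lesssim|\hat S|_{M_-}$.

For $\xi=0$, \eqref{micro} gives $|u|_{M_+}\lesssim|\hat S|_{M_-}+|\Pi u|_{M_+}$, and $\Pi u$ is the Laplace transform of $Pg$. Square these bounds, sum over $\xi$, and apply Plancherel's theorem on the line $\operatorname{Re}z=\eta$. This proves the estimate for $e^{-\eta t}g$, uniformly in $\eta>0$. Let $\eta\to0$.
\end{proof}

\begin{lem}\label{max}
Let $f_0\in L^2(m)$ and $S\in L^2_t(m_-)$. Then \eqref{LP} has a unique solution in $L^2_{\rm loc}([0,\infty);L^2(m_+))$. It is continuous in $L^2(m)$, and $Pf(t)=Pf_0+\int_0^tPS$. If $Pf\equiv0$, then
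\[
\sup_{t\ge0}\|f(t)\|_m+\|f\|_{L^2_t(m_+)}\lesssim\|f_0\|_m+\|S\|_{L^2_t(m_-)}=:I .
\]
\end{lem}

\begin{proof}
The solution of $\partial_tu+v\cdot\nabla_xu+\nu u=S$, $u(0)=f_0$, is
\[
\cT(f_0,S)=e^{-\nu t}f_0(x-tv,v)+\int_0^te^{-\nu(t-\tau)}S(\tau,x-(t-\tau)v,v)\,d\tau .
\]
Take the $L^2_x$ norm at fixed $v$, and use Young's inequality or Cauchy--Schwarz in $t$. This gives, with constant one,
\begin{equation}\label{damp}
\|\cT(f_0,S)\|_{L^2_t(m_+)}\le I,\qquad\sup_{t\ge0}\|\cT(f_0,S)(t)\|_m\le I .
\end{equation}
By density $\cT(f_0,S)$ is continuous in $L^2(m)$.

Problem \eqref{LP} is the equation $f=\cT(f_0,Kf+S)$. Let $R$ and $\vartheta$ be as in Lemma \ref{tail}. On $L^2(0,T;L^2(m_+))$, the map $f\mapsto\cT(0,\one_{|v|>R}Kf)$ has norm at most $\vartheta$, for every $T\le\infty$. The map $f\mapsto\cT(0,\one_{|v|\le R}Kf)$ has norm at most $CT\sup_{|v|\le R}\nu$. The contraction principle on successive intervals of a fixed small length gives existence and uniqueness. The formula for $Pf$ follows from $\Pi L=0$, the moments being finite because $m_\pm\gtrsim\jb v^{9/2}$.

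For the estimate, use the case $T=\infty$ to solve
\[
f_1=\cT(f_0,\one_{|v|>R}Kf_1+S),\qquad\|f_1\|_{L^2_t(m_+)}\le I/(1-\vartheta).
\]
The source $\one_{|v|\le R}Kf_1$ has bounded support in $v$, so its norms in $L^2_t(M)$ and $L^2_t(M_-)$ are $O(I)$. Let $g$ be the corresponding solution from Lemma \ref{gauss}. Since $m_+\lesssim\min\{M,M_+\}$, uniqueness gives $f=f_1+g$. If $Pf\equiv0$, then $Pg=-Pf_1$ is $O(I)$ in $L^2_t(M_+)$. Hence $\|g\|_{L^2_t(M_+)}\lesssim I$, and so $\|f\|_{L^2_t(m_+)}\lesssim I$. The bound on the supremum follows from \eqref{damp} and $f=\cT(f_0,Kf+S)$.
\end{proof}

\begin{cor}\label{maxX}
Let $f_0\in X(m)$ and $S\in L^2(0,\infty;X(m_-))$, with $Pf_0=0$ and $PS=0$. Then the solution of \eqref{LP} is continuous in $X(m)$ and satisfies \eqref{goal}.
\end{cor}

\begin{proof}
If $\gamma>-\frac32$, apply Lemma \ref{max} to $f$ and to its difference quotients in $x$.

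Let $\gamma\le-\frac32$. Then $\nu$ is bounded, so $X(m_-)\subset X(m)\subset X(m_+)$. By Leibniz' rule and Corollary \ref{lin}, $L$ is bounded on $X(m)$. The relation
\begin{equation}\label{shift}
w_{\alpha+e_j,\beta-e_j}=\jb v^{|\gamma|}w_{\alpha\beta}
\end{equation}
shows that free transport is a strongly continuous group on $X(m)$. Therefore $f\in C([0,\infty);X(m))$. The derivative $\partial^\alpha_\beta f$ solves \eqref{LP} with source
\[
\partial^\alpha_\beta S-\sum_j\beta_j\,\partial^{\alpha+e_j}_{\beta-e_j}f+\sum_{\beta'<\beta}\binom\beta{\beta'}\Big(Q(\partial_{\beta-\beta'}\mu,\partial^\alpha_{\beta'}f)+Q(\partial^\alpha_{\beta'}f,\partial_{\beta-\beta'}\mu)\Big).
\]
Moreover $P\partial^\alpha_\beta f=0$, because $Pf=0$ and the span of the collision invariants is closed under differentiation. By \eqref{shift} and Corollary \ref{lin}, the two sums are bounded in $L^2(m_-w_{\alpha\beta})$ by those terms of $\|f\|_{X(m_+)}$ that have fewer than $|\beta|$ derivatives in $v$. So \eqref{goal} follows by induction on $|\beta|$, using Lemma \ref{max} with the weight $mw_{\alpha\beta}$.
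\end{proof}

\section{Global existence and convergence}\label{S5}

Positivity and uniqueness come from one computation. It is the weighted $L^1$ argument known from the spatially homogeneous theory \cite{DB}.

\begin{lem}\label{uniq}
If $\mu+f_0\ge0$, then \eqref{BE} has at most one solution in $L^\infty([0,\infty);X_6)$, and such a solution satisfies $\mu+f\ge0$.
\end{lem}

\begin{proof}
For such a solution, $F=\mu+f$ satisfies, uniformly in $(t,x)$,
\begin{equation}\label{apriori}
\int\jb v^3|F|\,dv\le C,\qquad\Psi*(\jb\cdot^2|F|)\le C\jb v .
\end{equation}
The first bound follows from $H^2_x\subset L^\infty_x$. For the second, write $\Psi(v-v_*)\lesssim\jb v\jb{v_*}+|v-v_*|^\gamma\one_{|v-v_*|\le1}$. The last term is handled by Cauchy--Schwarz if $\gamma>-\frac32$, and by H\"older's inequality and \eqref{sob} otherwise.

We claim that
\begin{equation}\label{sub}
\partial_tu+v\cdot\nabla_xu\le2Q^+(G,u)-Q^-(G,u)+Q^-(u,H),\qquad u(0)=0,
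\end{equation}
in each of two cases:
\begin{itemize}
\item[(a)] $u=H=\max\{-F,0\}$ and $G=\max\{F,0\}$;
\item[(b)] $u=|F_1-F_2|$ and $G=H=\frac12(F_1+F_2)$, where $F_1,F_2$ are nonnegative solutions.
\end{itemize}
In case (a), multiply the equation by $-\one_{F<0}$ and use $Q^+(F,F)\ge-2Q^+(G,u)$. In case (b), the equation for $F_1-F_2$ has right-hand side $Q(G,F_1-F_2)+Q(F_1-F_2,G)$, and we multiply it by the sign of $F_1-F_2$.

Integrate \eqref{sub} against $\jb v^2$; all integrals converge by \eqref{apriori}. By \eqref{weak}, the evenness of $\bb$ and the conservation of energy,
\[
\int2Q^+(G,u)\jb v^2dv=\iint\Psi(v-v_*)\,G_*u\,\big(\jb v^2+\jb{v_*}^2\big)\,dv_*\,dv .
\]
The part containing $\jb v^2$ cancels against $Q^-(G,u)$, which leaves
\[
\frac d{dt}\iint u\jb v^2\,dv\,dx\le\iint u\ \Psi*\big(\jb\cdot^2(G+H)\big)\,dv\,dx\le C\iint u\jb v^2\,dv\,dx .
\]
Hence $u=0$. Case (a) gives positivity, and then case (b) gives uniqueness.
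\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $m$ as in Section \ref{S2}. Let $\omega$ stand for either of the weights $\jb v^6$ and $m$, and recall that $\ell$ is one of them.

\emph{Existence.} Let $\Lambda f$ be the solution of \eqref{LP} with datum $f_0$ and source $Q(f,f)$. Since $PQ(f,f)=0$, Corollary \ref{maxX} and Lemma \ref{nonlin} give a constant $C_0$ such that
\begin{align}
\|\Lambda f\|_{E(\omega)}&\le C_0\|f_0\|_{X(\omega)}+C_0\|f\|_{E(\ell)}\|f\|_{E(\omega)},\label{fix}\\
\|\Lambda f-\Lambda g\|_{E(\ell)}&\le C_0\big(\|f\|_{E(\ell)}+\|g\|_{E(\ell)}\big)\|f-g\|_{E(\ell)} .\notag
\end{align}
Suppose that $8C_0^2\|f_0\|_{X(\ell)}\le1$. Consider the set of $f$ such that $\|f\|_{E(\omega)}\le2C_0\|f_0\|_{X(\omega)}$ for both choices of $\omega$. It is closed in $E(\ell)$ by lower semicontinuity of the norms, and on it $C_0\|f\|_{E(\ell)}\le\frac14$. So $\Lambda$ maps this set to itself and is a contraction in $E(\ell)$. The fixed point $f$ solves \eqref{BE}, is continuous in $X(m)$, and has $Pf\equiv0$. Lemma \ref{uniq} gives positivity and uniqueness.

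\emph{Decay.} Apply \eqref{fix} to $f(t+\cdot)$, whose initial datum is $f(t)$, and absorb the last term. With $\mathcal E(t)=\|f(t)\|^2_{X(\omega)}$ we obtain
\begin{equation}\label{restart}
\sup_{\tau\ge t}\mathcal E(\tau)+\int_t^\infty\|f(\tau)\|^2_{X(\omega_+)}\,d\tau\lesssim\mathcal E(t),
\qquad\text{and hence}\qquad
\mathcal E(t+T)\lesssim\frac1T\int_t^{t+T}\mathcal E(\tau)\,d\tau,
\end{equation}
for all $t\ge0$ and $T>0$.

If $\gamma\ge0$, take $\omega=m$. Since $m\lesssim m_+$, \eqref{restart} gives $\mathcal E(t+T)\le\frac12\mathcal E(t)$ for a fixed large $T$. This proves exponential decay.

If $\gamma<0$, take $\omega=\jb v^6$ and separate small and large velocities, as in \cite{Caf1,SG}. For every $R>0$,
\[
\omega^2\le CR^{|\gamma|}\omega_+^2+\delta(R)\,m^2,\qquad\delta(R):=\sup_{\jb v\ge R}\omega^2/m^2 .
\]
We insert this in \eqref{restart} and use $\|f(\tau)\|_{X(m)}\lesssim\|f_0\|_{X(m)}$. This gives
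\begin{equation}\label{rec}
\mathcal E(t+T)\le\frac{C_1R^{|\gamma|}}T\,\mathcal E(t)+C_1\delta(R)\|f_0\|^2_{X(m)},
\end{equation}
with $C_1$ independent of $t$, $T$ and $R$.

In the polynomial case, $\delta(R)\le R^{-r|\gamma|}$ with $r=2(k-6)/|\gamma|$. Choosing $T=t$ and $C_1R^{|\gamma|}=2^{-r-1}t$ in \eqref{rec}, we get
\[
(2t)^r\mathcal E(2t)\le\tfrac12t^r\mathcal E(t)+C\|f_0\|^2_{X_k}.
\]
Taking suprema over bounded intervals shows that $t^r\mathcal E(t)\lesssim\|f_0\|^2_{X_k}$. Together with $\|f(t)\|_{X_k}\lesssim\|f_0\|_{X_k}$, this is the claim for $k_1=6$. The general case follows from H\"older's inequality in the form
\[
\|f\|_{X_{k_1}}\le\|f\|_{X_6}^\zeta\|f\|_{X_k}^{1-\zeta},\qquad\zeta=\frac{k-k_1}{k-6}.
\]

In the exponential case, $\delta(R)\lesssim e^{-aR^b}$. Iterating \eqref{rec} with $T=2C_1R^{|\gamma|}$, and using \eqref{restart} between multiples of $T$, we get
\[
\mathcal E(t)\lesssim\big(2^{-t/T}+e^{-aR^b}\big)\|f_0\|^2_{X_{k,a,b}} .
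\]
The choice $R=t^{1/(b-\gamma)}$ gives the stated rate in $X_6$. Finally, take $\zeta\in(0,1)$ with $(1-\zeta)a>a_0$. Then $\|f\|_{X_{k,a_0,b}}\lesssim\|f\|_{X_6}^\zeta\|f\|_{X_{k,a,b}}^{1-\zeta}$, which gives the rate in $X_{k,a_0,b}$.
\end{proof}

\end{document}
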